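# Exact learning curves of maximum likelihood for the inverse Ising problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the error with which maximum likelihood reconstructs the couplings of a Sherrington–Kirkpatrick model of $N$ spins from $M=\alpha N$ independent samples. Learning curves in this limit are known for local cost functions and for mean field inversion. Bachschmid-Romano and Opper conjectured that mean field inversion is equivalent to maximum likelihood. We prove this equivalence at every inverse temperature $\beta<1$ when $\alpha>7/4$, and for every $\alpha>1$ when $\beta\le1/3$. The likelihood is maximised over a spectral-norm ball of any sufficiently large fixed radius. We obtain the maximal likelihood and the reconstruction error in closed form, with or without a pseudocount. With a small pseudocount and a rescaling, the error is strictly below the optimum found for unregularised local cost functions.

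## 1 Introduction

Ising models are fitted to data in fields ranging from neuroscience [2] to protein science [3]. The standard criterion is maximum likelihood (ML), but evaluating it requires the partition function of the fitted model. One therefore usually inverts the empirical correlation matrix, which gives the mean field (MF) estimator [4], or minimises a local cost such as the pseudo-likelihood [5].

These substitutes can be analysed in a teacher–student scenario with $M=\alpha N$ samples. Using replica and cavity calculations, Bachschmid-Romano and Opper [1] found the learning curves of local estimators, their optimum, and the learning curve of the MF estimator. Berg [6] also considered regularised local costs, and Abbara et al. [7] treated sparse teachers. The likelihood itself has been analysed for Gaussian and spherical models [8, 9], whose partition functions depend only on the spectrum of the couplings. For Ising spins we know of no learning curve for ML in this regime. Section 11 of [1] conjectures that ML and MF become equivalent, and Section 13 leaves their comparison open.

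We prove the equivalence in an explicit region of parameters. The main step is a log-determinant formula for the maximal likelihood. Such formulas are familiar from high temperature expansions [10, 11], and free energy results of this type have been proved for couplings with Haar eigenvectors [12, 13]. Two further difficulties arise here. The student's couplings are built from binary data, so they are not rotation invariant. Also, the MF student must be compared with all other students simultaneously. We handle the first difficulty by a cavity calculation that is uniform over directions, and the second by deducing the student's correlation matrix from a two-replica bound.

Section 2 defines the estimators and Section 3 states the main result. Sections 4 and 5 compute the averages over the data and over the teacher. Sections 6 and 7 prove matching bounds on the likelihood. Section 8 gives the learning curves and Section 9 discusses their range of validity. The longer calculations are in the appendices.

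## 2 Maximum likelihood and mean field estimators

Let $X$ be the $N\times M$ matrix whose columns are the samples $\sigma^1,\dots,\sigma^M\in\{\pm1\}^N$. For a pseudocount $0\le\kappa<1$ (see [14]), put
$$\hat C=XX^\top/M,\qquad \Gamma=(1-\kappa)\hat C+\kappa I .$$
For a symmetric matrix $A=\beta J$, the cost is
$$f(A)=\log\sum_\sigma e^{\sigma^\top A\sigma/2}-\tfrac12\operatorname{Tr}(A\Gamma).\tag{1}$$
At $\kappa=0$ this is the negative log-likelihood per sample. It does not depend on the diagonal of $A$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and trace norms. The ML estimator $A^{ML}=\beta J^{ML}$ is the minimiser of $f$ over symmetric matrices with zero diagonal and $\|A\|\le L$. The MF estimator $A^{MF}=\beta J^{MF}$ is $-\Gamma^{-1}$ with its diagonal set to zero.

## 3 Teacher–student scenario and main result

The teacher $J^*$ is a GOE matrix with off-diagonal variance $1/N$. Given $J^*$, the samples are independent with law $\mu(\sigma)\propto e^{\beta\sigma^\top J^*\sigma/2}$. Brackets denote averages over $\mu$.

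To describe the admissible values of $\alpha$, define
$$\rho_0(s)=\tfrac12(s-1-\log s),\qquad \rho(x)=\big[\rho_0(x)-\tfrac{\beta^2}4(1-x)^2\big]\mathbf 1_{x\le1},$$
$$\mathcal I(r)=\tfrac{1+r}2\log(1+r)+\tfrac{1-r}2\log(1-r),\qquad \Delta(r)=-\tfrac12\log(1-r^2)-\mathcal I(r),$$
$$\omega(s)=\sup_{0\le r<1}\Big\{\Delta(r)-\rho\Big(\frac{1-r}s\Big)\Big\},\qquad \alpha_0(\beta)=\max\Big\{1,\ \sup_{0<s<1}\frac{\omega(s)}{\rho_0(s)}\Big\}.$$

**Theorem.** *Let $0<\beta<1$, $\alpha>\alpha_0(\beta)$ and $0\le\kappa<1$. Fix any $L>(1+\beta)^2(1-\alpha^{-1/2})^{-2}$. Then, in probability as $N\to\infty$,*
$$\frac1N\|J^{ML}-J^{MF}\|_F^2\to0,\qquad \frac{f(A^{ML})-\mathcal S}{N}\to0,\qquad \mathcal S:=N\log2+\tfrac12\log\det\Gamma.\tag{2}$$
*Moreover, $\alpha_0(\beta)\le7/4$ for all $\beta<1$, and $\alpha_0(\beta)=1$ for $\beta\le1/3$.*

Appendix E proves the bounds on $\alpha_0$. It also shows that $\omega$ is continuous, nonincreasing and zero on $[1,\infty)$, and that for $\alpha>\alpha_0$ and small $t\ge0$,
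$$\sup_{0<s\le1}\{\omega((1-t)s)-\alpha\rho_0(s)\}\le Ct^4.\tag{3}$$
Throughout, $C$ denotes constants independent of $N$, and "whp" means with probability tending to one.

Our main external input is the spectral gap theorem of [15]. For each $\beta<1$, whp over $J^*$, every function $F$ satisfies
$$\operatorname{Var}_\mu F\le C\sum_i\langle\operatorname{Var}_iF\rangle,\tag{4}$$
where $\operatorname{Var}_i$ is the conditional variance given all spins other than $\sigma_i$. This was proved earlier for $\beta<1/4$ [16] and for $\beta<1/2$ [17].

Let $F^{(i)}$ denote $F$ with spin $i$ flipped. Then $\langle\operatorname{Var}_iF\rangle\le\langle(F-F^{(i)})_+^2\rangle$. Applying (4) to $e^{\lambda F/2}$ and iterating, as in [18], gives
$$\sum_i(F-F^{(i)})_+^2\le\ell^2\quad\Longrightarrow\quad\langle e^{\lambda(F-\langle F\rangle)}\rangle\le e^{C\lambda^2\ell^2}\quad\text{for }0\le\lambda\le1/(C\ell).\tag{5}$$
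In particular, unit linear forms have uniformly exponential tails. Inequality (4) then also gives $\operatorname{Var}(\sigma^\top B\sigma)\le C\|B\|_F^2$ for every matrix $B$.

For independent columns of norm $\sqrt N$ with these two properties, $\|X\|\le C\sqrt N$ whp [19]. The whitened sample covariance obeys the Marchenko–Pastur law [21], and its least eigenvalue tends in probability to $(1-\alpha^{-1/2})^2$ [20].

Finally, set
$$K=(1+\beta^2)I-\beta J^*,\qquad \Sigma=K^{-1}.$$
Whp $\|J^*\|\le2+o(1)$ and the spectrum of $J^*$ is asymptotically semicircular. We write $\mathbb E_J$ for the expectation restricted to this rotation invariant event, on which $N^{-1}\operatorname{Tr}\Sigma\to1$. Concentration of Haar measure also gives $\max_{ij}|\Sigma_{ij}-\delta_{ij}|\to0$ in probability.

## 4 Cavity approach: averages over the data

The student may probe the data in directions that depend on the teacher. We therefore need the law of $\theta\cdot\sigma$ for all $\theta$ at once. With $a=\Sigma\theta$, put
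$$\Psi(\theta)=e^{\theta^\top\Sigma\theta/2}\prod_i\cosh(a_i)\,e^{-a_i^2/2}.$$

**Lemma 1.** *On teacher events of probability tending to one, for every fixed $\ell$, the quantities*
$$\sup_{|\theta|\le\ell}\big|\langle e^{\theta\cdot\sigma}\mathbf 1_{|\theta\cdot\sigma|\le D}\rangle-\Psi(\theta)\big|,\qquad \sup_{|\theta|\le\ell}\big|\langle\sigma e^{\theta\cdot\sigma}\mathbf 1_{|\theta\cdot\sigma|\le D}\rangle-\nabla\Psi(\theta)\big|$$
*tend to zero as $N\to\infty$ and then $D\to\infty$. Also $\|\langle\sigma\sigma^\top\rangle-\Sigma\|\to0$.*

The proof is in Appendix A. The last assertion is known [22]. Together with the least eigenvalue bound, it gives $\|A^{MF}\|\le\|\Gamma^{-1}\|<L$ whp.

Since $\Psi(\theta)\le e^{\theta^\top\Sigma\theta/2}$, the data can be compared with Gaussian vectors even on exponentially rare events. Let $\varphi_B$ denote the centred Gaussian density with covariance $B$.

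**Lemma 2.** *Fix $T$, $m\in\{1,2\}$ and a positive definite $m\times m$ matrix $H$. Let $c\in\mathbb R^{M\times m}$ have entries of modulus at most $T/\sqrt M$, and let $U\in\mathbb R^{N\times m}$ satisfy $\|U\|_F=O(\sqrt N)$. Put $B=H\otimes I+c^\top c\otimes\Sigma$ and*
$$\mathcal P_R=\mathbb E_X\big[\mathbf 1_{\|X\|\le R\sqrt N}\,\varphi_{H\otimes I}(U-Xc)\big].$$
*Whp over the teacher, the following hold uniformly in $c$ and $U$.*

*(a) For every fixed $R$, $\mathcal P_R\le e^{o(N)}\varphi_B(U)$. The same holds for any fixed subset of the columns.*

*(b) If $m=1$ and $\|\Sigma B^{-1}U\|_\infty=o(\sqrt N)$, then for each $\eta>0$ there is an $R$ such that $\mathcal P_R\ge e^{-\eta N}\varphi_B(U)$ for large $N$.*

Appendix B proves this by replacing one sample at a time, in the manner of Lindeberg.

## 5 Two replicas: averages over the teacher

Put $p_0=\log(2/\sqrt{2\pi e})$ and
$$F_s(v)=\log\sum_\sigma\varphi_{\kappa I+s\Sigma}(\sigma-v).$$

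**Lemma 3.** *(a) Let $H,S$ be positive semidefinite $2\times2$ matrices with $H+S$ bounded above and below. Put $s_\pm=e_\pm^\top(H+S)e_\pm$, where $e_\pm=(1,\pm1)/\sqrt2$. Then*
$$\mathbb E_J\sum_{\sigma,\tau}\varphi_{H\otimes I+S\otimes\Sigma}(\sigma,\tau)\le\exp N\big[2p_0+\max_\pm\omega(s_\pm)+o(1)\big].$$

*(b) For $B=\kappa I+(1-\kappa)\Sigma$, whp $\sum_\sigma\varphi_B(\sigma)\ge e^{Np_0-o(N)}$. The sum may be restricted to $\|\Sigma B^{-1}\sigma\|_\infty=o(\sqrt N)$.*

*(c) Fix $\kappa>0$, $s\ge0$, $n$ and $c\in\mathbb R^n$. Whp, all choices of $n$ distinct samples satisfy*
$$F_s\Big(\sum_jc_j\sigma^{k_j}\Big)\le N\big[p_0+\alpha\rho_0(\kappa+s)+\alpha|c|^2/2+o(1)\big].$$

*Proof.* We use two estimates. First, a vector $v\sim\mathcal N(0,aI+b\Sigma)$ with $a,b\ge0$ satisfies
$$\mathbb P\big(|v|^2\le(a+b)xN\big)\le e^{-N\rho(x)+o(N)}.\tag{6}$$
To see this, assume $a+b=1$ and $x<1$. Chernoff's bound is $e^{\lambda xN/2}\det(I+\lambda(aI+b\Sigma))^{-1/2}$. By concavity of the logarithm and $N^{-1}\operatorname{Tr}\Sigma\to1$, the determinant is at least $e^{-o(N)}\det(I+\lambda\Sigma)$. Now take $\lambda=(1-x)(x^{-1}-\beta^2)$, and use the fact that the semicircle average of $\log(1+\gamma^2-\gamma\xi)$ over $\xi$ is $\gamma^2/2$ for $0\le\gamma<1$.

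Second, let $\pi$ be the $\mathbb E_J$-average of a Gaussian density on $\mathbb R^{N\times m}$ whose covariance has the form $H\otimes I+S\otimes\Sigma$ and is bounded above and below. Then $\pi(U)$ depends only on $Q=U^\top U/N$, and $\log\pi$ is $C\sqrt N$-Lipschitz on balls of radius $O(\sqrt N)$. If $Q$ is bounded below, the set $V_Q$ of matrices whose normalised Gram matrix is within $1/N$ of $Q$ has volume $(2\pi e)^{mN/2}(\det Q)^{N/2}e^{o(N)}$. Hence
$$\pi(U)=(2\pi e)^{-mN/2}(\det Q)^{-N/2}\,\pi(V_Q)\,e^{o(N)}.\tag{7}$$
Below, $\det Q=1-r^2+o(1)$ for an overlap $r$. Overlaps $|r|>1-\delta$ reduce to $|r|=1-\delta$ by moving $U$ a distance $C\sqrt{\delta N}$. This costs a factor $e^{C\sqrt\delta N}$, and we let $\delta\to0$ at the end.

(a) At most $4^Ne^{-N\mathcal I(r)}$ pairs have overlap $r\ge0$. For these, $(\sigma-\tau)/\sqrt2$ has squared norm $(1-r)N$. By (6) and (7), they contribute at most
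$$\exp N\big[2p_0+\Delta(r)-\rho((1-r)/s_-)+o(1)\big].$$
Negative overlaps give the same bound with $s_+$.

(b) For $m=1$, the density $\pi$ is concentrated on $|u|^2=N(1+o(1))$. By (7) and the Lipschitz bound, the first moment of the sum is $e^{Np_0+o(N)}$. By (a), the second moment is at most $e^{2Np_0+o(N)}$. The Paley–Zygmund inequality gives the lower bound with probability $e^{-o(N)}$. The logarithm of the sum is $CN$-Lipschitz in $J^*$ on $\{\|J^*\|\le2+o(1)\}$, so Gaussian concentration makes the bound hold whp.

The weight $\varphi_B(\sigma)$ is invariant under rotations of $J^*$ that fix $\sigma$. Under this weight, the component of $\Sigma B^{-1}\sigma$ orthogonal to $\sigma$ therefore has uniform direction, and its norm is $O(\sqrt N)$. The parallel component has bounded entries. Terms with $\|\Sigma B^{-1}\sigma\|_\infty>\delta\sqrt N$ thus carry a fraction at most $CNe^{-\delta^2N/C}$ of the first moment and can be dropped.

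(c) By (b) with $\kappa=0$, whp $\mu(\sigma)\le e^{-Np_0+o(N)}\varphi_\Sigma(\sigma)$. By (5), whp all inner products between distinct samples are $o(N)$. On these events, the expectation of $e^{F_s}$ is at most
$$e^{-nNp_0+o(N)}\sum\pi(\sigma,\tau^1,\dots,\tau^n).$$
Here the sum runs over all $\sigma$ and all nearly orthogonal spin vectors $\tau^j$. The density $\pi$ is that of $(u,x^1,\dots,x^n)$, where the $x^j$ are independent $\mathcal N(0,\Sigma)$ vectors and $u=\sum c_jx^j+\mathcal N(0,\kappa I+s\Sigma)$.

Let $r\sqrt N$ be the length of the projection of $\sigma$ on the span of the $\tau^j$. At most $2^Ne^{-N\mathcal I(r)+o(N)}$ vectors $\sigma$ have a projection this long. This follows from a finite net in the span and the inequality $\prod_i\cosh z_i\le\cosh^N(|z|/\sqrt N)$.

On $V_Q$, a fixed unit vector $e\in\mathbb R^n$ satisfies $|u-\sum e_jx^j|^2/2=(1-r+o(1))N$. The total variance parameter in (6) is then at least $s'=[\kappa+s+(1-|c|)^2]/2$. By (6) and (7), the expectation is at most $\exp N[p_0+\omega(s')+o(1)]$.

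Finally,
$$\omega(s')\le\alpha\rho_0(s')\le\alpha\big[\rho_0(\kappa+s)+|c|^2/2\big].$$
Indeed, for independent standard normals $\xi,\xi'$, the last bracket is the relative entropy of $(\xi,|c|\xi+\sqrt{\kappa+s}\,\xi')$ with respect to a standard pair. Passing to the normalised difference of the two coordinates can only reduce it, and gives $\rho_0(s')$. Markov's inequality and a union bound over $M^n$ choices finish the proof. ∎

## 6 Free energy of the mean field student

Assume for now that $\kappa>0$. Let $y\sim\mathcal N(0,I_M)$ and $c=\sqrt{(1-\kappa)/M}\,y$. Then
$$Z:=\sum_\sigma\varphi_\Gamma(\sigma)=\sum_\sigma\mathbb E_y\,\varphi_{\kappa I}(\sigma-Xc),\qquad f(A^{MF})=\mathcal S+\log Z-Np_0.\tag{8}$$
Large entries of $y$ describe states in which the student retrieves individual samples. Appendix C extends Lemma 3(c) to all such states.

**Lemma 4.** *Given $R,\eta>0$, if $T$ is large enough, then whp*
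$$F_s(Xc)\le N\big[p_0+\alpha\rho_0(\kappa+s)+\alpha|c|^2/2+\eta\big]$$
*for all $s\in[0,R]$ and all $c$ with $|c|^2\le R$ whose nonzero entries have modulus at least $T/\sqrt M$.*

Since $\varphi_{\kappa I}\le(2\pi\kappa)^{-N/2}$, the region $|y|^2>RM$ contributes less than $e^{Np_0}$ to (8) when $R$ is large. For any other $y$, let $\mathcal B=\{k:|c_k|\ge T/\sqrt M\}$, so that $|\mathcal B|\le RM/T^2$, and let $s=|c_{\mathcal B^c}|^2$.

Condition on the columns in $\mathcal B$, apply Lemma 2(a) to the others, and then use Lemma 4. Restricted to an event of high probability, the expectation of the remaining part of $Z$ is at most
$$e^{N(p_0+\eta+o(1))}\ \mathbb E_y\big[\mathbf 1_{|y|^2\le RM}\,e^{M\rho_0(\kappa+s)+|y_{\mathcal B}|^2/2}\big].$$

The last expectation is at most $e^{o_T(1)N}$, where $o_T(1)\to0$ as $T\to\infty$, because each of the following three factors is of that size.

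- The first is the number of sets $\mathcal B$.
- The integral over $y_{\mathcal B}$ is at most the volume of a ball of radius $\sqrt{RM}$ in $|\mathcal B|$ dimensions.
- The variable $\chi=|y_{\mathcal B^c}|^2/M$ has density at most $e^{o(N)}\chi^{-|\mathcal B|/2-1}e^{-M\rho_0(\chi)}$, and convexity gives $\rho_0(\kappa+s)\le(1-\kappa)\rho_0(\chi)$. This leaves $\int\chi^{-|\mathcal B|/2-1}e^{-\kappa M\rho_0(\chi)}d\chi$.

Markov's inequality and (8) now give, whp,
$$f(A^{MF})\le\mathcal S+o(N).\tag{9}$$

## 7 A matching bound for all students

For any law $\nu$ on the spins, with Shannon entropy $\mathrm H(\nu)$, the Gibbs variational principle gives
$$f(A)\ge\mathrm H(\nu)+\tfrac12\operatorname{Tr}A\big(\mathbb E_\nu\sigma\sigma^\top-\Gamma\big).\tag{10}$$
We construct one law $\nu$ whose entropy is nearly $\mathcal S$ and whose correlation matrix is nearly $\Gamma$.

**Moments.** Let $Z_T$ be (8) restricted to $y\in Y=[-T,T]^M$. For small $t\ge0$, let the pairs $(y_k,y_k')$ be independent Gaussians with covariance $R_t=\begin{pmatrix}1&t\\t&1\end{pmatrix}$, and put
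$$W_t=\sum_{\sigma,\tau}\mathbb E_{y,y'}\big[\mathbf 1_{y,y'\in Y}\,\varphi_{\kappa R_t\otimes I}(\sigma-Xc,\tau-Xc')\big].$$
Thus $W_0=Z_T^2$. Apply Lemmas 2(a) and 3(a). The parameters $s_\pm$ are distributed as $(1\pm t)(\kappa+(1-\kappa)\chi_M^2/M)$, and $\mathbb P(\chi^2_M\le sM)\le e^{-M\rho_0(s)}$ for $s\le1$. By (3), whp over the teacher and for every fixed $R$,
$$\mathbb E_X\big[\mathbf 1_{\|X\|\le R\sqrt N}W_t\big]\le\exp N[2p_0+Ct^4+o(1)],\tag{11}$$
where $C$ does not depend on $T$ or $R$.

For large $T$, the set of $y\in Y$ with $\big||y|^2-M\big|\le\sqrt M$ has probability at least $e^{-\epsilon_TN}$, where $\epsilon_T=Ce^{-T^2/8}$. This follows by rescaling vectors with $\|y\|_\infty\le T/2$ and $|y|^2\ge M/3$, since length and direction are independent. Lemmas 2(b) and 3(b) then give, for a suitable $R$,
$$\mathbb E_X\big[\mathbf 1_{\|X\|\le R\sqrt N}Z_T\big]\ge e^{N(p_0-2\epsilon_T)}.$$
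By (11) at $t=0$ and Paley–Zygmund, $\log Z_T\ge N(p_0-3\epsilon_T)$ with probability at least $e^{-5\epsilon_TN}$.

**Concentration.** Let $\nu$ be the joint law of $(\sigma,y)$ defined by the weights in $Z_T$, and put $w=\sigma-Xc$. Tilting by a decreasing function of $|w|^2$ lowers its mean, so $\mathbb E_\nu|w|^2\le2N$. Differentiation gives
$$\nabla_{\sigma^k}\log Z_T=\mathbb E_\nu[c_kw]/\kappa,\qquad \partial^2_{X_{ik}}\log Z_T\ge-T^2/(\kappa M).$$
Hence (5) applies in each column with $\ell=CT$. Summing martingale differences over the columns, the variance of $\log Z_T$ is at most $CT^2N$. Likewise, for $0\le x\le1$, it exceeds its mean by $xN$ with probability at most $e^{-Nx^2/(CT^2)}$.

Comparison with the Paley–Zygmund bound shows that the mean is at least $N(p_0-CT\sqrt{\epsilon_T})$. Given $t>0$, we can therefore choose $T$ such that whp
$$\log Z_T\ge N(p_0-t^4),\qquad W_t/Z_T^2\le e^{Ct^4N}.\tag{12}$$

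**Correlations.** Put $n=M+N$ and $\zeta=(y,w/\sqrt\kappa)\in\mathbb R^n$. Then $\sigma=G\zeta$, where $G=\big(\sqrt{(1-\kappa)/M}\,X,\ \sqrt\kappa I\big)$ satisfies $GG^\top=\Gamma$.

Let $\gamma$ be the standard Gaussian law on $\mathbb R^n$. Let $\nu_t$ be the law of $\sqrt t\,\zeta+\sqrt{1-t}\,g$, where $\zeta$ is drawn from $\nu$ and $g\sim\gamma$ is independent. Let $\mathcal M_t$ be the density of a $t$-correlated Gaussian pair with respect to $\gamma\otimes\gamma$. The classical Mehler identity gives
$$\int\Big(\frac{d\nu_t}{d\gamma}\Big)^2d\gamma=\mathbb E_{\nu\otimes\nu}\,\mathcal M_t(\zeta,\zeta')=\frac{W_t}{Z_T^2}.$$
By Jensen's inequality and (12), $\mathrm{KL}(\nu_t\|\gamma)\le Ct^4N$.

Let $\lambda_j$ be the eigenvalues of $\mathbb E_\nu\zeta\zeta^\top$. Gaussians maximise entropy at given second moments, so
$$\sum_j\rho_0\big(1+t(\lambda_j-1)\big)\le Ct^4N.$$
Now $\rho_0(1+x)\ge\rho_0(1+|x|)$, the function $\rho_0$ is convex, and $\rho_0(1+x)\sim x^2/4$ near zero. Hence $\sum_j|\lambda_j-1|\le CtN$. Multiplying by $G$ and $G^\top$ yields
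$$\|\mathbb E_\nu\sigma\sigma^\top-\Gamma\|_*\le CtN.\tag{13}$$

The spin marginal satisfies $\nu(\sigma)\le\varphi_\Gamma(\sigma)/Z_T$. With (12) and (13), this gives $\mathrm H(\nu)\ge\mathcal S-CtN$. Since $t$ is arbitrarily small, (10) shows that whp
$$\min_{\|A\|\le L}f(A)\ge\mathcal S-o(N).\tag{14}$$

Both (9) and (14) extend to $\kappa=0$. Indeed, $\hat C$ is bounded above and below whp, so replacing $0$ by $\kappa$ changes $\mathcal S$, $f(A^{MF})$ and the minimum of $f$ by $O(\kappa N)$.

To pass from costs to couplings we use the following lemma, proved in Appendix D.

**Lemma 5.** *Given $L,\epsilon>0$, there is $c_0>0$ with the following property. Let $A,B$ be symmetric with zero diagonal, with $\|A\|,\|B\|\le2L$ and $\|B\|_F^2\ge\epsilon N$. Then $\sigma^\top B\sigma$ has variance at least $c_0N$ in the Ising model with matrix $A$.*

Suppose that $\|A^{ML}-A^{MF}\|_F^2\ge\epsilon N$. By Lemma 5, the second derivative of $f$ along the segment joining the two estimators is at least $c_0N/4$. The cost at the midpoint is then at most $f(A^{MF})-c_0N/32$, which contradicts (9) and (14). This proves (2). ∎

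## 8 Reconstruction error for the ML estimator

The reconstruction error is $\varepsilon=N^{-1}\|J-J^*\|_F^2$. It is the error of [1], averaged over the spins.

Let $k=1+\beta^2-\beta\xi$, with $\xi$ semicircular on $[-2,2]$, and let an overline denote the average over $k$. Define $w\ge0$ and $b$ by
$$b=1-\frac1\alpha\,\overline{(1+wk)^{-1}},\qquad wb=\frac\kappa{1-\kappa}.\tag{15}$$
The solution is unique because $wb$ increases with $w$. Put $k_w=k/(1+wk)$.

**Corollary.** *Under the assumptions of the Theorem, the error of $J^{ML}$ converges in probability to $\varepsilon_{ML}=1-2P+Q$, where*
$$P=\frac{\operatorname{Cov}(k,k_w)}{\beta^2(1-\kappa)b},\qquad Q=\frac1{\beta^2(1-\kappa)^2b^2}\left[\operatorname{Var}k_w+\frac{\big(\,\overline{k(1+wk)^{-2}}\,\big)^2}{\alpha-\overline{(1+wk)^{-2}}}\right].\tag{16}$$
*Without a pseudocount,*
$$\varepsilon_{ML}=\frac1{(\alpha-1)^2}+\frac{\alpha^2(1+\beta^2)^2}{\beta^2(\alpha-1)^3}.\tag{17}$$

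By (2), it suffices to compute the overlap $P$ and the squared length $Q$ for $J^{MF}$, which is done in Appendix F. Expression (17) is the replica prediction of [1] for the MF estimator. The Corollary proves that prediction and shows that it is also the learning curve of maximum likelihood.

The rescaled estimator $(P/Q)J^{ML}$ has limiting error $1-P^2/Q$. The variable $k$ has mean $1+\beta^2$, variance $\beta^2$ and vanishing third central moment. Expanding (16) in $w$ therefore gives
$$\frac Q{P^2}=1+\frac{(1+\beta^2)^2}{\beta^2(\alpha-1)}\left[1-w\Big(\frac{4\beta^2}{1+\beta^2}+\frac{2(1+\beta^2)}{\alpha-1}\Big)\right]+O(w^2).$$
At $\kappa=0$, the rescaled error is
$$\varepsilon_{\rm opt}=\frac{(1+\beta^2)^2}{(\alpha-1)\beta^2+(1+\beta^2)^2},$$
which is exactly the optimum over local cost functions found in [1]. Every sufficiently small positive pseudocount gives a strictly smaller error. The benefit of regularisation is known for local, mean field and Gaussian estimators [6, 8, 14], and (16) quantifies it for the Ising likelihood.

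## 9 Discussion and outlook

For $\alpha>\alpha_0(\beta)$, one matrix inversion reproduces both the couplings and the likelihood of the ML fit. The equivalence holds at finite $\alpha$, where both estimators remain at a nonzero distance from the teacher.

We do not claim that $\alpha_0$ is sharp, but the likelihood formula in (2) needs some restriction on $\alpha$. At $\kappa=0$, the Marchenko–Pastur law gives
$$\frac{\mathcal S}N\to\log2-\frac{\beta^2}4-\frac12-\frac{\alpha-1}2\log\Big(1-\frac1\alpha\Big).$$
This is negative when $\beta^2>4\log2-2$ and $\alpha$ is close to one, whereas $f\ge0$ always. Whether the two estimators separate in that corner remains open.

The radius $L$ does not affect the learning curve, so it may also tend to infinity sufficiently slowly. We have not proved the result with no bound on $\|A\|$. A few very large eigenvalues could change the squared error without changing the likelihood per spin, and excluding them requires finer estimates. External fields and the Wishart teacher of [1] are also left open.

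## Appendix A. Details of the cavity calculation

Cavity expansions of cumulants are also used, for covariance bounds, in [23]. Here we need all orders.

For a function of an external field $h$, define
$$\|F\|_\circ^2=\sum_{j\le n}\|\nabla^jF(0)\|_F^2,$$
summing also over components if $F$ is tensor valued. The order $n$ is arbitrary but fixed, and we increase it when we differentiate. This norm is submultiplicative up to a constant. If $F(0)\ge1/C$, then $\|1/F\|_\circ$ and $\|\log F\|_\circ$ are bounded by polynomials in $\|F\|_\circ$.

**A response bound.** Let $\langle\cdot\rangle_h$ be the average tilted by $e^{h\cdot\sigma}$. We claim that every function $u(\sigma)$ satisfies
$$\|\langle u\rangle_h\|_\circ\le C\langle u^2\rangle^{1/2}.\tag{A1}$$
Put $P_j(x)=\nabla_h^j\big[e^{h\cdot x}/\langle e^{h\cdot\sigma}\rangle\big]_{h=0}$. For a symmetric tensor $B$ of order $j$, let $p_B=B\cdot P_j$. Then $\langle p_B\rangle=0$ for $j\ge1$, and
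$$p_B(x+se_i)=\sum_l\binom jl s^l\,p_{B(e_i^{\otimes l},\cdot)}(x).$$
For $l\ge1$ we have $\sum_i\|B(e_i^{\otimes l},\cdot)\|_F^2\le\|B\|_F^2$. Thus (4) and induction on $j$ give $\langle p_B^2\rangle\le C\|B\|_F^2$. The $j$th derivative of $\langle u\rangle_h$ at zero is $\langle uP_j\rangle$, so (A1) follows by duality.

Now remove spin $i$, and let $b=(\beta J^*_{ij})_{j\ne i}$. Cavity averages equal $\langle u\operatorname{sech}(b\cdot\sigma)\rangle_h/\langle\operatorname{sech}(b\cdot\sigma)\rangle_h$, and $\langle\operatorname{sech}(b\cdot\sigma)\rangle\ge1/C$. Hence whp (A1) holds in all $N$ cavity systems simultaneously.

**The cavity field.** Fix cavity couplings satisfying (A1), and let $\Lambda(h)$ be the log-Laplace transform of the cavity law. In this step expectations are over the independent vector $b\sim\mathcal N(0,\beta^2I/N)$.

By (A1), $\|v\cdot\nabla\Lambda\|_\circ\le C|v|$ for constant vectors $v$. Consequently $\|\nabla^j\Lambda\|_\circ\le C\sqrt N$ for fixed $j\ge1$, and $\|e\cdot\nabla\Lambda\|_\circ\le C\|e\|_\circ$ for vector valued functions $e$.

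Applying (A1) to $u=e^{b\cdot\sigma}$, whose mean is at least one, shows that $\|\Lambda(h+b)-\Lambda(h)\|_\circ$ has bounded moments of every order. Put
$$\mathcal D(b)=\Lambda(h+b)-\Lambda(h)-b\cdot\nabla\Lambda(h).$$
Because the spins are binary, $\operatorname{Tr}\nabla^2\Lambda=N-1-|\nabla\Lambda|^2$. The preceding bounds therefore give, with the error measured in $L^2(b;\|\cdot\|_\circ)$,
$$\frac{\beta^2}N\operatorname{Tr}\nabla_b^2\mathcal D=\beta^2+q+O(N^{-1}),\qquad q=-\frac{\beta^2}N|\nabla\Lambda(h)|^2,\qquad\|q\|_\circ\le CN^{-1/2}.\tag{A2}$$
The same estimate holds at $\sqrt t\,b$ for $t\le1$. Integrating the heat equation gives $\mathbb E\mathcal D=(\beta^2+q)/2+O(N^{-1})$. Hence $\mathbb E\nabla_b\mathcal D=\nabla_h\mathbb E\mathcal D=O(N^{-1/2})$.

Let $\mathcal D=\sum_l\mathcal D_l$ be the Hermite expansion in $b$. The bounds on the first three derivatives give
$$\mathbb E\|\mathcal D_1\|_\circ^2\le CN^{-2},\qquad\mathbb E\|\mathcal D_2\|_\circ^2\le CN^{-1},$$
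$$\sum_{l\ge3}l(l-1)(l-2)\,\mathbb E\|\mathcal D_l\|_\circ^2=(\beta^2/N)^3\,\mathbb E\|\nabla_b^3\mathcal D\|_\circ^2\le CN^{-2}.$$
Put $\mathcal D'=b\cdot\nabla_b\mathcal D=\sum_ll\mathcal D_l+(\beta^2/N)\operatorname{Tr}\nabla_b^2\mathcal D$. The odd and even parts in $b$ then satisfy, in $L^2$,
$$\mathcal D_{\rm odd},\ \mathcal D'_{\rm odd}=O(N^{-1}),\qquad\mathcal D'_{\rm even}=\beta^2+q+2\mathcal D_2+O(N^{-1}).\tag{A3}$$

Let $m(h)$ be the magnetisation of the full system. Summing over $\sigma_i$ gives the exact identities
$$\operatorname{atanh}m_i=h_i+b\cdot\nabla\Lambda+\mathcal D_{\rm odd},\qquad b\cdot m=b\cdot\nabla\Lambda+\mathcal D'_{\rm odd}+m_i\mathcal D'_{\rm even}.$$
Subtracting, and absorbing the small diagonal entry $J^*_{ii}$, we obtain
$$(Km)_i+\operatorname{atanh}m_i-m_i=h_i+e_i+m_ie_i'.\tag{A4}$$
By (A3), $\sum_i\|e_i\|_\circ^2\to0$ in probability. Hypercontractivity gives $\mathbb E\|\mathcal D_2\|_\circ^4\le CN^{-2}$, so a union bound also gives $\max_i\|e'_i\|_\circ\to0$.

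**Solving the equation.** Put $h=\lambda\theta$ with $|\theta|\le1$, and read each equation coefficient by coefficient in $\lambda$. By (A1), the coefficients of $m$ are bounded in $\ell^2$. With $d=\operatorname{atanh}m-m$, equation (A4) becomes
$$m=\lambda a-\Sigma d+o(1)\quad\text{in }\ell^2.$$
The coefficients of $d$ are sums of entrywise products of at least three $\ell^2$-bounded vectors, so they are bounded in $\ell^1$. Since $\max|\Sigma_{ij}-\delta_{ij}|\to0$, we get $\Sigma d=d+o(1)$ in $\ell^\infty$. It follows that $m=\tanh(\lambda a)+o(1)$ in $\ell^\infty$, and then that $d=\lambda a-\tanh(\lambda a)+o(1)$ in $\ell^1$. Therefore
$$\theta\cdot m=\lambda\,\theta^\top\Sigma\theta+a\cdot(\tanh(\lambda a)-\lambda a)+o(1)=\partial_\lambda\log\Psi(\lambda\theta)+o(1).$$

Every cumulant of $\theta\cdot\sigma$ thus agrees with the one given by $\Psi$, up to $o(1)$ uniformly in $\theta$. The second cumulant gives the covariance statement. By polarisation, the agreement extends to the joint cumulants of $(\theta\cdot\sigma,v\cdot\sigma)$ for bounded $\theta$ and $v$.

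The entire functions $\Psi(\lambda\theta+\lambda'v)$ are bounded by $e^{C(|\lambda|^2+|\lambda'|^2)}$. By the method of moments, each subsequential limit law of the pair has the corresponding limit of $\Psi$ as its Laplace transform. These laws have uniformly Gaussian tails, so the effect of the truncation at $D$ vanishes as $D\to\infty$. Since $v\cdot\sigma$ is bounded in $L^2$, both assertions of Lemma 1 follow. ∎

## Appendix B. Gaussian replacement of the samples

Let $c_k$ be the $k$th row of $c$, and put
$$E_k=c_k\otimes I,\qquad B_k=H\otimes I+\sum_{l>k}c_lc_l^\top\otimes\Sigma,\qquad P_k=E_k^\top B_k^{-1}E_k.$$
Then $B_0=B$ and $\|P_k\|=O(1/N)$. For a residual $w$, put $\theta=E_k^\top B_k^{-1}w$. The Woodbury formula gives
$$\frac{\varphi_{B_k}(w-E_k\sigma)}{\varphi_{B_{k-1}}(w)}=\exp\Big\{\theta\cdot\sigma-\tfrac12\theta^\top\Sigma\theta-\tfrac12(\sigma^\top P_k\sigma-\operatorname{Tr}P_k\Sigma)+O\Big(\frac{1+|\theta|^2}N\Big)\Big\}.\tag{B1}$$
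The third term in the exponent is bounded and tends to zero in $L^2(\mu)$.

Let $z$ be the $\mu$-average of (B1) times $\mathbf 1_{|\theta\cdot\sigma|\le D}$. Let $\bar m$ be the mean of $\sigma$ under the corresponding normalised tilt. For $|\theta|\le\ell$ and large $N$, Lemma 1 gives
$$1-C\|\Sigma\theta\|_\infty^2-\epsilon_D\le z\le1+\epsilon_D,\qquad|\bar m-\Sigma\theta|\le C\|\Sigma\theta\|_\infty^2+\epsilon_D.\tag{B2}$$
Here $C$ does not depend on $D$, and $\epsilon_D\to0$ as $D\to\infty$.

**Upper bound.** Start from $w_0=U$, and let $\theta_k$ correspond to the residual $w_{k-1}$. Set $w_k=w_{k-1}-E_k\sigma^k$ if $|\theta_k\cdot\sigma^k|\le D$. Otherwise skip the step and set $w_k=w_{k-1}$. Let $n_k$ count the skipped steps. Kill the process if $|\theta_k|>\ell$. For a suitable $\ell$ independent of $D$, this never happens on $\{\|X\|\le R\sqrt N\}$.

A skip has conditional probability at most $C/D^2$, and $\varphi_{B_k}\le C\varphi_{B_{k-1}}$. By (B2), the expectation of $\varphi_{B_k}(w_k)D^{n_k}$ on survival grows by a factor at most $1+\epsilon_D+C/D$ per step.

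On $\{\|X\|\le R\sqrt N\}$, the distance between $w_M$ and $U-Xc$ is at most $C\sqrt{n_M}$. This changes $\log\varphi_{B_M}$ by at most
$$C\sqrt{Nn_M}\le n_M\log D+CN/\log D.$$
Hence $\mathcal P_R\le\exp\{CN(\epsilon_D+1/\log D)\}\,\varphi_B(U)$. Letting $D\to\infty$ proves (a).

**Lower bound.** Draw the samples successively from the normalised tilts, and call the resulting law $\mathbb Q$. With $u_k=B_k^{-1}w_k$, we have
$$\theta_k=c_ku_{k-1}+O(1/N),\qquad u_k-u_{k-1}=-c_kB_k^{-1}(\sigma^k-c_k\Sigma u_{k-1}).$$
Stop tilting when $|u_k|>\ell'\sqrt N$ or $\|\Sigma u_k\|_\infty>\delta\sqrt N$. Up to that time, the following bounds hold.

- By (B2), the total drift has norm at most $C(\delta^2+\epsilon_D)\sqrt N$.
- The martingale part has second moment $O(N)$, uniformly in $\ell'$ and $D$.
- Each tilt has density at most $C_D$ with respect to $\mu$. By Burkholder's inequality, the running maximum of each coordinate of $\Sigma$ times the martingale has fourth moment $O_D(1)$.

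Choose $\ell'$ large, then $\delta$ small, then $D$ large. Doob's inequality and a union bound over the coordinates show that the process is never stopped with $\mathbb Q$-probability at least $1/2$.

By rejection sampling, the columns under $\mathbb Q$ can whp be realised among $2C_DM$ independent samples from $\mu$. Thus $\|X\|\le R\sqrt N$ whp under $\mathbb Q$, for some $R$. The ratios (B1) telescope, so changing measure gives
$$\mathcal P_R\ge\tfrac13(1-C\delta^2-\epsilon_D)^M\varphi_B(U).$$
This proves (b). ∎

## Appendix C. Sparse combinations of samples

We group the coefficients by size, as in [19]. In the relevant bounded region, $F_s(v)$ is $C\sqrt N$-Lipschitz in $v$ and $CN$-Lipschitz in $s$. We make it globally Lipschitz in $v$ by first projecting $v$ on a large ball of radius $O(\sqrt N)$.

At a total cost $O(\eta N)$, uniformly in $c$, we round $s$ to a finite grid, round each nonzero $|c_k|$ to a power of $1+\eta$, and replace $\sigma^k$ by $x^k=\sigma^k+\eta g^k$, with independent standard Gaussian vectors $g^k$.

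The law of $x^k$ satisfies $\operatorname{Var}u\le C_\eta\mathbb E|\nabla u|^2$. To check this, condition on $\sigma$, use the Gaussian Poincaré inequality, and apply (4) to the conditional mean. Write each spin-flip difference as an integral of $\partial_iu$ over $s\in[-1,1]$. Then use
$$\varphi_{\eta^2}(x-s)\le C_\eta[\varphi_{\eta^2}(x-1)+\varphi_{\eta^2}(x+1)]$$
and $p_+p_-\le\min(p_+,p_-)$, where $p_\pm$ are the conditional probabilities of the spin.

Call $c_k$ large if $|c_k|>\delta$. Let $a_1>a_2>\cdots$ be the $O(\log N)$ other possible magnitudes, the last of order $T/\sqrt M$. Let $G_j$ be the conditional expectation of $F_s(\sum c_kx^k)$ given the samples with $|c_k|\ge a_j$. Let $G_0$ condition only on those with large coefficients.

The random variable $G_j-G_{j-1}$ depends on $c$ only through its entries of modulus at least $a_j$ and the multiplicities of the smaller magnitudes. There are at most $e^{H_j}$ possibilities, where
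$$H_j=C_\eta\big(a_j^{-2}\log(Ma_j^2)+\log^2N\big).$$
Level $j$ contains at most $Ca_j^{-2}$ samples, and the Lipschitz constant in each is $C\sqrt Na_j$. The continuous form of (5) gives
$$G_j-G_{j-1}\le C_\eta\big(\sqrt{NH_j}+\sqrt Na_jH_j\big)$$
except with probability $e^{-2H_j}$. Take a union bound and sum over the geometric sequence of levels. Whp, for all $c$,
$$F_s\Big(\sum c_kx^k\Big)\le G_0+C_\eta N\frac{\log T}T+o(N).$$

We estimate $G_0$ using Theorem 4.1 of [24]. It states that the normalised sum of $n$ independent copies of a centred isotropic vector in $\mathbb R^N$ with Poincaré constant $C_P$ is within quadratic Wasserstein distance $\sqrt{N(C_P-1)/n}$ of the standard Gaussian. After whitening, it shows that the sum over level $j$ is within $C_\eta a_j\sqrt N$ of a Gaussian with the same covariance.

Write $c=c_{\rm large}+c_{\rm rest}$. Replace all the levels by Gaussians and apply Jensen's inequality. This gives
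$$G_0\le F_{s+|c_{\rm rest}|^2}(Xc_{\rm large})+(C\eta+C_\eta\delta+o(1))N.$$
After rounding the subscript, there are finitely many subscripts and patterns of large coefficients, so Lemma 3(c) applies to all of them. Finally, $\rho_0'\le1/2$ gives
$$\rho_0(\kappa+s+|c_{\rm rest}|^2)\le\rho_0(\kappa+s)+|c_{\rm rest}|^2/2.$$
Choosing $\eta$, then $\delta$, then $T$ proves Lemma 4. ∎

## Appendix D. Curvature of the likelihood

In this appendix brackets refer to the model with matrix $A$. Put $h=A\sigma$, $g=B\sigma$, $\xi_j=\sigma_j-\tanh h_j$ and $v_j=\operatorname{sech}^2h_j$. Let $\partial_jF$ be half the difference between the values of $F$ at $\sigma_j=1$ and $\sigma_j=-1$. If each $u_j$ does not depend on $\sigma_j$, conditioning gives
$$\langle F\,\xi\cdot u\rangle=\Big\langle\sum_jv_ju_j\,\partial_jF\Big\rangle.\tag{D1}$$

We first bound the variance of the pseudo-likelihood score, following the idea of Chatterjee [25]. We have $\partial_j\xi_i=\delta_{ij}-v_iA_{ij}+O(A_{ij}^2)$, and the symmetric matrices $(A_{ij}^2)$ and $(|A_{ij}B_{ij}|)$ have bounded row sums. Hence $|\partial(\xi\cdot u)|\le C|u|$ for constant $u$, and $|\partial(\xi\cdot g)|\le C\sqrt N$. By (D1),
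$$\langle(\xi\cdot u)^2\rangle\le C|u|^2,\qquad\langle(\xi\cdot g)^2\rangle\le CN.$$
Taking $F=\sigma^\top B\sigma/2$ and $u=g$ in (D1), and using Cauchy–Schwarz, gives
$$\operatorname{Var}(\sigma^\top B\sigma)\ge\frac1{CN}\Big\langle\sum_iv_ig_i^2\Big\rangle^2.\tag{D2}$$

Next take $F=\tanh g_i$ and $u_j=B_{ij}$ in (D1). Since $B_{ij}\partial_j\tanh g_i\ge B_{ij}^2(1-\tanh^2g_i)/C$, we obtain
$$\Big\langle\sum_jv_jB_{ij}^2\Big\rangle\le C\langle\tanh^2g_i\rangle^{1/2}.$$
At most $4L^2N/D^2$ sites have $|h_j|>D$, and the columns of $B$ have bounded norm. The sum of the left side over $i$ is therefore at least a positive multiple of $N$. By Cauchy–Schwarz, $\sum_i\langle\tanh^2g_i\rangle\ge c_1N$ with $c_1=c_1(L,\epsilon)>0$. It follows that
$$\Big\langle\sum_iv_ig_i^2\Big\rangle\ge\operatorname{sech}^2(D)\,(c_1-4L^2/D^2)N.$$
Taking $D$ large and using (D2) proves Lemma 5. ∎

## Appendix E. Bounds on the sample ratio

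**Properties of $\omega$.** For $x\le1$ we have $-x\rho'(x)=(1-x)(1-\beta^2x)/2\in[0,1/2]$. Thus, for $u\le1$,
$$\omega(s)\le\omega(us)\le\omega(s)-\tfrac12\log u.$$
Power series give
$$\Delta(r)\le\sum_{j\ge2}\frac{r^{2j}}{2j}\le\sum_{j\ge3}\frac{r^j}{2j}=\rho(1-r)-\frac{1-\beta^2}4r^2.$$
Hence $\omega=0$ on $[1,\infty)$, and only small $r$ matter in $\omega(s)$ when $s$ is slightly below one. For such $r$, the objective is at most $r^4-(1-\beta^2)(r-1+s)_+^2/4$. This is nonpositive when $r\ge2(1-s)$, so $\omega(s)\le16(1-s)^4$ near one.

The objective in (3) is at most $t-(\alpha-\alpha_0)\rho_0(s)$, so only $s$ near one matter. There it is at most $16(t+1-s)^4-\alpha(1-s)^2/4\le Ct^4$. This proves (3).

To prove $\alpha_0\le\alpha$ for a given $\alpha\ge1$, it suffices by monotonicity to show that
$$\Delta(r)\le\mathcal R(r):=\min\{\alpha\rho_0(s)+\rho(x):\ 0<s,x\le1,\ sx=1-r\}.$$

**The value $7/4$.** Since $\rho$ decreases with $\beta$, take $\beta=1$. The problem is convex in $(\log s,\log x)$. Its minimiser is $x=1-z$ and $s=1-z^2/\alpha$, where $z\le r$, and $(1-r)\mathcal R'(r)=z^2/2$. The inequality $\mathcal R'\ge\Delta'$ is then equivalent to
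$$\frac{1+z}s+\log s\le\frac1{1+r}+\log(1+r)-\log(1-z).$$
The right side increases with $r$, so we may replace $r$ by $z$. For $\alpha=7/4$, the right side minus the left side becomes
$$\frac{z^2}{1+z}+\sum_{j\ge1}\Big[\frac2{2j+1}-\Big(\frac47\Big)^j\Big]z^{2j+1}-\sum_{j\ge2}\Big(1-\frac1j\Big)\Big(\frac47\Big)^jz^{2j}.$$
The first sum has nonnegative terms. The second is at most $(\frac43-\log\frac73)z^2<z^2/2$. The whole expression is therefore nonnegative, and $\mathcal R(0)=\Delta(0)=0$ gives the claim.

**The value $1$.** For $\alpha=1$ and $\beta\le1/3$, we have $\mathcal R(r)\ge2\rho_0(\sqrt{1-r})-r^2/36$. It suffices to show $a(r)-b(r)\ge1/36$, where
$$a(r)=\frac{\mathcal I(r)+\frac12[\log(1+r)-r]}{r^2},\qquad b(r)=\frac1{2(1+\sqrt{1-r})^2}.$$
Both functions are increasing, so the following endpoint bounds complete the proof.

| Interval | $a$ at the left end | $b$ at the right end |
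|---|---|---|
| $[0,\,0.75]$ | $1/4$ | $2/9$ |
| $[0.75,\,0.97]$ | $>0.393$ | $<0.364$ |
| $[0.97,\,0.999]$ | $>0.498$ | $<0.470$ |
| $[0.999,\,1]$ | $>0.536$ | $1/2$ |

## Appendix F. Order parameters of the mean field estimator

We use the standard leave-one-out argument [21]. Let $z=\kappa/(1-\kappa)>0$, $G=(\hat C+zI)^{-1}$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. Let $B$ be a bounded matrix depending only on the teacher. The Sherman–Morrison formula and concentration of quadratic forms give
$$\operatorname{tr}(BG\hat C)=b\operatorname{tr}(BG\Sigma)+o(1),\qquad b^{-1}=1+\alpha^{-1}\,\mathbb E_X\operatorname{tr}(G\Sigma).$$
Since $G\hat C=I-zG$, it follows with $w=z/b$ that
$$\operatorname{tr}(BG)=b^{-1}\operatorname{tr}\big[BK(I+wK)^{-1}\big]+o(1).\tag{F1}$$
Taking $B=I$ gives (15) in the limit, and $\operatorname{tr}G\to g(z):=\overline{k_w}/b$. By convexity in $z$, $\operatorname{tr}G^2\to-g'(z)$.

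The Efron–Stein inequality gives $\operatorname{Var}_XG_{ii}=O(1/N)$. By rotation invariance, the diagonal of $K(I+wK)^{-1}$ is asymptotically constant. Applying (F1) to diagonal matrices $B$ therefore gives $\sum_i(G_{ii}-g)^2=o(N)$.

Now $J^*=((1+\beta^2)I-K)/\beta$, and $J^{MF}$ is the off-diagonal part of $-G/(\beta(1-\kappa))$. Hence
$$\operatorname{tr}(J^{MF}J^*)\to\frac{\operatorname{Cov}(k,k_w)}{\beta^2(1-\kappa)b},\qquad\operatorname{tr}\big[(J^{MF})^2\big]\to\frac{-g'-g^2}{\beta^2(1-\kappa)^2}.$$
Put $n=\overline{k(1+wk)^{-2}}$. Differentiating (15) in $z$ gives
$$b'=\frac{n}{\alpha-\overline{(1+wk)^{-2}}},\qquad-g'=\frac{\overline{k_w^2}+b'n}{b^2}.$$
This proves (16). The case $\kappa=0$ follows by continuity, because $\hat C$ is bounded below whp. ∎
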